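\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\newtheorem{lemma}{Lemma}
\def\X{{\cal X}}
\def\F{{\cal F}}
\def\e{\epsilon}

\begin{document}

\title{Nearest Neighbor Prediction for Ergodic Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nearest neighbor forecast for a time series over a finite alphabet finds the longest suffix of $X_1,\dots,X_n$ that has at least $J_n$ earlier occurrences, and reports the frequencies of the letters that followed them. We prove that it is consistent in probability for all stationary and ergodic time series if and only if $J_n\to\infty$ and $J_n/n\to0$. These are the conditions of Stone's theorem for independent data. No mixing is assumed, and the length of the suffix is not restricted. For regularly growing $J_n$, the time average of the error tends to zero almost surely. The treatment of ties matters. If exactly $J_n$ neighbors are kept and ties go to the most recent ones, the rule is still consistent when the entropy is positive, but for every $J_n=o(n)$ it fails on some process of zero entropy. In particular, the predictor of Ehrenfeucht and Mycielski can err with positive upper frequency on a deterministic process.
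\end{abstract}

\section{Introduction}

Stone \cite{St} proved that, for independent observations in Euclidean space, averaging over the $J_n$ nearest neighbors is consistent for every distribution when $J_n\to\infty$ and $J_n/n\to0$. In a time series over a finite alphabet, two moments are near when the pasts leading up to them share a long suffix. The nearest neighbor rule then predicts by pattern matching. Our first question is whether Stone's theorem holds for this rule.

\smallskip\noindent
{\bf Problem 1} {\it Suppose that $J_n\to\infty$ and $J_n/n\to0$. Does the $J_n$-nearest neighbor estimate of $P(X_{n+1}=x|X_1,\dots,X_n)$ have an error tending to zero in probability, for every stationary and ergodic time series?}

\smallskip\noindent
Consistent schemes of other kinds have long been available, cf.\ Ornstein \cite{Or} and Morvai, Yakowitz and Algoet \cite{MYA}. Morvai and Weiss \cite{MW} use the longest suffix with $\sqrt n$ earlier occurrences, but they truncate it at length $0.1\log_{|\X|}n$. With probability tending to one their suffix has exactly that length, so the neighborhoods in their proof do not depend on the data. Jacquet, Szpankowski and Apostol \cite{JSA} let the data choose the length, as a fixed fraction of the longest match, and their theorem is for mixing sources. We know of no earlier answer to Problem 1 for any sequence $J_n$.

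No scheme has an error tending to zero almost surely for all ergodic processes (Bailey \cite{Ba}, Ryabko \cite{Ry}). The almost sure question therefore concerns time averages.

\smallskip\noindent
{\bf Problem 2} {\it Does the time average of the error of the nearest neighbor estimate tend to zero almost surely, for every stationary and ergodic time series?}

\smallskip\noindent
This is known for weighted combinations of infinitely many rules, see Gy\"orfi, Lugosi and Morvai \cite{GLM} and Biau et al.\ \cite{BBGO}. Ziv and Merhav \cite{ZM} analyze a single rule with a threshold on the number of occurrences, under a further restriction on how their tree of contexts may grow.

The obstacle for the plain rule is that a few atypical points can be the nearest neighbors of a great many later points. Blanchard \cite{Bl} shows that this makes the nearest neighbor rule fail for some dependent sequences in $[0,1]$. Dasgupta and So \cite{DS} prove consistency for noiseless labels when the conditional laws of the successive points are uniformly dominated by a reference measure. The successive pasts of a time series do not satisfy this hypothesis, since each has only finitely many possible successors.

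Ehrenfeucht and Mycielski \cite{EM} proposed the simplest rule of this type: find the longest suffix that has occurred before, and guess the letter that followed its most recent occurrence. Using all of its occurrences instead gives the ``infini-gram'' rule of language modeling \cite{Liu}. A single neighbor cannot average out noise, but this objection does not apply to deterministic processes.

\smallskip\noindent
{\bf Problem 3} {\it Does the frequency of mistakes of these two rules tend to zero for every stationary and ergodic time series of zero entropy?}

\smallskip\noindent
We answer Problem 1 affirmatively, and also Problem 2 for regularly growing $J_n$, when all tied neighbors are used. The answer to Problem 3 is yes for the second rule and no for the first.

The method comes from Morvai and Weiss \cite{MW}. The letters that follow the recurrences of a pattern, centered by their conditional probabilities given the infinite past, are martingale differences. What remains is to show that the rare times at which a fixed amount of memory is misleading are also rare among these recurrences. They do this by a covering argument for patterns of one fixed length. We prove a substitute, Lemma \ref{cover}, for patterns whose length is chosen by the data. It uses the fact that the patterns selected at nearby times overlap.

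\section{Preliminaries and Main Results}

Let $\{X_n\}_{n=-\infty}^\infty$ be stationary and ergodic, with values in an alphabet $\X$ of size $q\ge2$. Write $X_m^n=(X_m,\dots,X_n)$ and $\F_t=\sigma(X_{-\infty}^t)$, and put
$$G_t(x)=P(X_{t+1}=x|\F_t).$$
The entropy of the process is $h=-E\log G_0(X_1)$.

Let $1\le J_n\le n$ be integers. The earlier occurrences of the suffix of length $k$ end at the points of
$$O_n^k=\{c:\ k\le c<n,\ X_{c-k+1}^c=X_{n-k+1}^n\}.$$
In particular $|O_n^0|=n$. Define
$$\kappa_n=\max\{k:|O_n^k|\ge J_n\},\qquad
g_n(x)=\frac1{|O_n^{\kappa_n}|}\sum_{c\in O_n^{\kappa_n}}1_{\{X_{c+1}=x\}}.$$
This is the $J_n$-nearest neighbor estimate with all ties included.

Let $\tilde g_n(x)$ be the same average taken over exactly $J_n$ points: all of $O_n^{\kappa_n+1}$, together with the latest of the remaining points of $O_n^{\kappa_n}$. For $J_n=1$ this is the rule of Ehrenfeucht and Mycielski.

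\smallskip\noindent
{\sc Definition} The sequence $J_n$ is {\it regular} if it is nondecreasing and $J_{2n}\le CJ_n$ for some constant $C$ and all $n$.

\bigskip\noindent
{\bf Theorem 1} {\it Let $\{X_n\}$ be stationary and ergodic, and let $x\in\X$.

\noindent
{\bf (A)} If $J_n\to\infty$ and $J_n/n\to0$, then
$$\lim_{n\to\infty}E\,|g_n(x)-P(X_{n+1}=x|X_1^n)|=0.$$
If either condition on $J_n$ fails, so does the conclusion for some binary process.

\noindent
{\bf (B)} If $J_n\to\infty$, $J_n/n\to0$ and $J_n$ is regular, then
$$\lim_{n\to\infty}\frac1n\sum_{t=1}^n|g_t(x)-P(X_{t+1}=x|X_1^t)|=0\quad\mbox{almost surely.}$$

\noindent
{\bf (C)} If $h=0$, then (B) holds without the condition $J_n\to\infty$. In particular it holds for $J_n=1$.}

\bigskip\noindent
{\bf Theorem 2} {\it {\bf (A)} If $h>0$, the convergence statements in Theorem 1 (A) and (B) also hold for $\tilde g_n$.

\noindent
{\bf (B)} For every sequence with $J_n/n\to0$ there is a stationary and ergodic binary process with $h=0$ such that
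$$\limsup_{n\to\infty}P\big(|\tilde g_n(1)-P(X_{n+1}=1|X_1^n)|>1/3\big)\ge1/48.$$
For $J_n=1$, with probability at least $1/7$, the rule guesses wrongly on this process with upper frequency at least $1/22$.}

\bigskip\noindent
{\bf Remarks:}

\noindent
Suppose that we guess a letter maximizing $g_t$. The conditional probability of a mistake exceeds the smallest possible one by at most $\sum_x|g_t(x)-G_t(x)|$. So in cases (B) and (C) of Theorem 1, the frequency of mistakes tends almost surely to the optimum $1-E\max_xG_0(x)$.

\smallskip\noindent
The choice $J_n=\lceil n^{1-\alpha}\rceil$, $0<\alpha<1$, gives a rule in the spirit of \cite{JSA} that is consistent for all ergodic sources. Our proof needs a threshold that is fixed in advance. It does not decide whether the rule of \cite{JSA} itself is consistent without mixing.

\section{Auxiliary Results}

We treat convergence in probability and time averages together. A {\it frame} consists of an integer $N$, an interval of times $I\subset[1,N]$, and, for each $t\in I$, a data segment $X_{s_t}^t$ and a threshold. There are two families of frames, both indexed by $n$.

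\begin{itemize}
\item {\it Sliding frames.} Here $N=2n$, $I=[n,n+\lfloor n/4\rfloor)$ and $s_t=t-n+1$. The threshold is $J=J_n$ at all times, and we put $C=1$.
\item {\it Growing frames}, for regular $J_n$. Here $N=2^{n+1}$, $I=[2^n,2^{n+1})$ and $s_t=1$. The threshold at time $t$ is $J_t$. It lies between $J=J_{2^n}$ and $CJ$.
\end{itemize}

We assume that $J/N\to0$, and we put $Q=qCJ$. All limits are taken as $n\to\infty$.

Apply the rules of Section 2 to the data $X_{s_t}^t$. Call the selected suffix $u_t=X_{i_t}^t$ the {\it context} at time $t$. Let $C_t$ be the set of ends of its earlier occurrences in these data, and let $f_t,\tilde f_t$ be the two estimates. The aim of Sections 4 and 5 is to prove that
\begin{equation}\label{main}
\frac1N\sum_{t\in I}|f_t(x)-G_t(x)|\to0\quad\mbox{almost surely.}
\end{equation}

We use Azuma's inequality \cite{Az} in the following form. Fix $m$. Let $|Y_t|\le1$, where $Y_t$ is $\F_{t+m}$-measurable and may depend on $n$. Then almost surely, for all large $n$,
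\begin{equation}\label{azuma}
\Big|\sum_{t=1}^N\big(Y_t-E(Y_t|\F_t)\big)\Big|\le N^{3/4}.
\end{equation}
Indeed, the terms in each residue class modulo $m$ are martingale differences. The probability that (\ref{azuma}) fails is thus at most $2m\exp(-c_m\sqrt N)$ with $c_m>0$, which is summable in $n$.

Call $t\in I$ {\it long} if $i_t\le\max_{t'\in I}s_{t'}$, and let $I_0$ be the set of the other times in $I$. Since $i_t>s_t$, a growing frame has no long times.

\begin{lemma}\label{basic}
(a) The sequence $i_t$ is nondecreasing.

\noindent
(b) Each word equals $u_t$ for at most $Q$ times $t\in I_0$.

\noindent
(c) Almost surely $\sum_{t\ {\rm long}}\big(1-\sum_yf_t(y)G_t(y)\big)=o(N)$. The same holds for $\tilde f_t$.
\end{lemma}
{\sc Proof} (a) Delete the last letter from each earlier occurrence of $X_i^{t+1}$ in the data at time $t+1$. This gives earlier occurrences of $X_i^t$ in the data at time $t$. The thresholds are nondecreasing, so $i_t\le i_{t+1}$.

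(b) Suppose that $p$ times in $I_0$ have the same context $u$, preceded by the same letter $a$. At the last of them, the word $au$ has $p-1$ earlier occurrences in the data. By the maximality of $u$ this is less than the threshold, so $p\le CJ$.

(c) Consider a sliding frame and long times $t<t'$. Let $t-d\in C_t$ and $t'-d'\in C_{t'}$. All of $d,d',i_t,i_{t'}$ are at most $n/4$. We have $X_y=X_{y-d}$ for $i_t\le y\le t$, and $X_y=X_{y-d'}$ for $i_{t'}\le y\le t'$. Hence
$$X_{t+1}=X_{t+1-d'}=X_{t+1-d'-d}=X_{t+1-d}.$$
So $f_t(X_{t+1})=\tilde f_t(X_{t+1})=1$ at every long time except possibly the last. Whether $t$ is long is determined by $\F_t$. Now (\ref{azuma}), applied to $1_{\{t\ {\rm long}\}}(1-f_t(X_{t+1}))$ and to the same expression with $\tilde f_t$, completes the proof of Lemma \ref{basic}.

\medskip
We have
$$|f_t(x)-G_t(x)|\le1-\sum_y\min(f_t(y),G_t(y))\le1-\sum_yf_t(y)G_t(y).$$
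By (c), the long times may therefore be ignored in (\ref{main}). By (b), for any fixed $K$ we may also ignore the times with $|u_t|<K$, since there are at most $q^KQ=o(N)$ of them in $I_0$.

The next two lemmas are deterministic. From now on, when we say that a word {\it ends at} $c\ge1$, we read the sequence $X_1,X_2,\dots$ with a blank symbol placed at all positions $\le0$. Exactly one word of each length ends at $c$.

\begin{lemma}\label{tree}
Let $B\subset[1,N]$, let $D\ge1$ be an integer and let $\theta>0$. Write $b(w)$ for the number of points of $B$ at which $w$ ends, and $u'$ for the word $u$ with its first $D$ letters deleted. There are at most $4D|B|/\theta$ words $u$ such that $b(u)\ge\theta$ and either $|u|\le D$ or $b(u')-b(u)\ge\theta$.
\end{lemma}
{\sc Proof} For every $k$ we have $\sum_{|w|=k}b(w)=|B|$. So at most $(D+1)|B|/\theta$ of the words in question have length at most $D$.

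Put $\Phi_k=\sum_{|w|=k}\min(b(w),\theta)$. This sequence is nondecreasing and bounded by $|B|$. Let $p(w)$ be the number of words in question that are longer than $D$ and have $u'=w$. Then
$$\sum_{|v|=D}\min(b(vw),\theta)-\min(b(w),\theta)\ge\frac{\theta\,p(w)}2.$$
Indeed, the left side is always nonnegative, it is at least $\theta$ if $p(w)=1$, and it is at least $(p(w)-1)\theta$ if $p(w)\ge2$. Summing over $w$ gives
$$\frac\theta2\sum_wp(w)\le\sum_k(\Phi_{k+D}-\Phi_k)\le D|B|.$$
The proof of Lemma \ref{tree} is complete.

\medskip
Given $B$ and $\theta$, say that a time $t'>t$ is {\it separated from} $t$ if at least $\theta$ points of $B$ are ends of $u_{t'}$ but not ends of $X_{i_t}^{t'}$.

\begin{lemma}\label{cover}
Let $B\subset[1,N]$, $\theta,\eta>0$ and $Q|B|\le\eta\theta N$. Put $D=\lceil\eta^{-1/3}\rceil$, and let $r\ge1$ be an integer. Suppose that times $t_1<\dots<t_p$ in $I_0$ satisfy the following conditions.

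\noindent
(i) Each $u_{t_j}$ ends at $\theta$ or more points of $B$.

\noindent
(ii) If $j+r\le p$, $t_{j+r}-t_j\le D$ and $i_{t_{j+r}}-i_{t_j}\le D$, then one of $t_{j+1},\dots,t_{j+r}$ is separated from $t_j$.

\noindent
Then $p\le r+34\,r\,\eta^{1/3}N$.
\end{lemma}
{\sc Proof} We may assume that $\eta\le1$. Both $t_j$ and $i_{t_j}$ are monotone, with total increase at most $N$. So the three inequalities in (ii) hold for all but $r+2rN/D$ indices $j$. Take an index for which they hold. Put $t=t_j$ and $u=u_t$, and let $t'$ be the separated time.

Let $B'$ consist of the $c\in[1,N]$ for which $[c,c+D]$ meets $B$. Then $|B'|\le2D|B|$. We claim that $u$ is one of the words counted by Lemma \ref{tree} for the set $B'$.

If $|u|\le D$, this follows from (i). Otherwise $i_{t'}\le i_t+D\le t$. Let $c\in B$ be an end of $u_{t'}$ but not of $X_{i_t}^{t'}$. Then $c-(t'-t)$ lies in $B'$. It is an end of $X_{i_{t'}}^t$, and hence of $u'$, but it is not an end of $u$. There are at least $\theta$ such points $c$. Together with (i), this proves the claim.

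By Lemma \ref{tree} and Lemma \ref{basic}(b),
$$p\le r+\frac{2rN}D+\frac{8D^2Q|B|}\theta\le r+2r\eta^{1/3}N+32\eta^{1/3}N.$$
The proof of Lemma \ref{cover} is complete.

\section{Zero Entropy}

Assume that $h=0$. For sliding frames assume also that $J\to\infty$. We prove (\ref{main}).

Almost surely $G_t$ is the point mass at $X_{t+1}$. So $|f_t(x)-G_t(x)|$ is at most the fraction of points $c\in C_t$ with $X_{c+1}\ne X_{t+1}$.

Fix $\e,\delta\in(0,1)$. By martingale convergence there are $K\ge1$ and a function $\phi$ with $P(X_1\ne\phi(X_{-K+1}^0))<\delta$. Let
$$B=\{c\in[1,N]:X_{c+1}\ne\phi(X_{c-K+1}^c)\}.$$
By the ergodic theorem, almost surely $|B|\le\delta N$ for large $n$.

If $t\notin B$ and $|u_t|\ge K$, then the points $c\in C_t$ with $X_{c+1}\ne X_{t+1}$ are exactly those of $C_t\cap B$. Call such a time $t\in I_0$ {\it bad} if $|C_t\cap B|\ge\e|C_t|$.

Let $H=2^lJ$ with $l\ge0$. Apply Lemma \ref{cover} to the bad times with $H\le|C_t|<2H$, taking
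$$\theta=\e H/2,\qquad r=\lceil6/\e\rceil,\qquad\eta=2qC\delta\,2^{-l}/\e.$$
Condition (i) is clear. Once $J\ge1/\delta$, we have $D\le\lceil H^{1/3}\rceil\le H$.

Suppose that (ii) fails at $t=t_j$, and let $t'$ be one of $t_{j+1},\dots,t_{j+r}$. Since $t'$ is not separated from $t$, more than $\e H/2$ points $c\in C_{t'}\cap B$ are ends of $X_{i_t}^{t'}$. Each of them gives an occurrence of $u_t$ that ends at $c-(t'-t)<t$ and starts no earlier than $\max(1,s_t-D)$. The continuation of this occurrence agrees with $X_{t+1},X_{t+2},\dots$ for exactly $t'-t$ letters, because $X_{c+1}\ne X_{t'+1}$. Different times $t'$ therefore give different occurrences, and we obtain more than $r\e H/2\ge3H$ of them.

But the number of such occurrences is at most $|C_t|<2H$ in a growing frame, and at most $|C_t|+D<3H$ in a sliding frame. This contradiction proves (ii).

At most $1+\log_2N$ values of $l$ occur, and $\sum_l2^{-l/3}<5$. So the total number of bad times is at most $o(N)+170\,r(2qC\delta/\e)^{1/3}N$. The upper limit in (\ref{main}) is thus at most
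$$\e+\delta+170\,r(2qC\delta/\e)^{1/3}.$$
Let $\delta\to0$ and then $\e\to0$. This proves (\ref{main}) for $h=0$.

\section{Positive Entropy}

Assume that $h>0$. For a nonempty word $w$, let $\nu(w,t)$ be the number of $c\in[1,t)$ at which $w$ ends. For $1\le i\le t$, the quantity $\nu(X_i^t,t)$ is nondecreasing in $i$ and nonincreasing in $t$.

Separation will now come from the randomness of the process, which does not follow many earlier occurrences of a word for long.

\begin{lemma}\label{decay}
For $\gamma,\delta\in(0,1)$ there is an integer $m=m(\gamma,\delta)$ with the following property. For each $n$, let a nonempty suffix $w_t$ of $X_1^t$ be selected at some times $t\le N$, where both the decision to select and the suffix depend only on $X_1^t$. Then almost surely, for large $n$, all but $\delta N$ of the selected times satisfy
\begin{equation}\label{dec}
\nu(w_tX_{t+1}^{t+m},\,t+m)\le\gamma\,\nu(w_t,t)+m.
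\end{equation}
\end{lemma}
{\sc Proof} Let $\pi_m(t)=\max_yP(X_{t+1}^{t+m}=y|\F_t)$. The conditional probability given $\F_0$ of the block $X_1^m$ that actually occurs is $\prod_{t=0}^{m-1}G_t(X_{t+1})$. Since $h>0$, the ergodic theorem shows that this product tends to zero. For every $a>0$,
$$E\pi_m(0)\le a+P\Big(\prod_{t=0}^{m-1}G_t(X_{t+1})>a\Big),$$
so $E\pi_m(0)\to0$. Choose $m$ with $E\pi_m(0)<\gamma\delta/2$.

Consider the ends $c\le t-m$ of $w_t$. Fewer than $1/\gamma$ blocks of length $m$ follow more than $\gamma\nu(w_t,t)$ of them, and these blocks are determined by $X_1^t$. If $X_{t+1}^{t+m}$ is not one of these blocks, then (\ref{dec}) holds. So, given $\F_t$, the probability that (\ref{dec}) fails is at most $\pi_m(t)/\gamma$. The ergodic theorem and (\ref{azuma}) complete the proof of Lemma \ref{decay}.

\medskip
We now assume that $J\to\infty$ and prove (\ref{main}) for both $f_t$ and $\tilde f_t$. Fix $\e\in(0,1)$. We consider only times $t\in I_0$ with nonempty context. Put
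$$A_t=\{c\in[1,t):u_t\mbox{ ends at }c\},$$
so that $C_t\subset A_t$. Each assertion below holds almost surely for all large $n$.

\medskip\noindent
{\it Step 1. There is a constant $L\ge1$ such that $|A_t|<LJ$ at all but $3\e N$ times.}

Take $m=m(1/8,\e)$ and $w_t=u_t$, and discard the at most $\e N$ times at which (\ref{dec}) fails. Let $L\ge4m$ and $H=2^lLJ$ with $l\ge0$. Consider the remaining times with $H\le|A_t|<2H$.

If $t$ and $t'\ge t+m$ are two of them, then
$$\nu(X_{i_t}^{t'},t')\le H/4+m\le H/2,\qquad\mbox{while}\quad|A_{t'}|\ge H.$$
So Lemma \ref{cover} applies with $B=[1,N]$, $\theta=H/2$, $r=m$ and $\eta=2qC2^{-l}/L$. Summing over $l$, we count at most $o(N)+170\,m(2qC/L)^{1/3}N$ times. For a large enough $L$ this is at most $2\e N$. Note that this step does not use $J\to\infty$.

\medskip\noindent
{\it Step 2. There is a constant $\delta\in(0,\e)$ such that, simultaneously for all $B\subset[1,N]$ with $|B|\le\delta N$, at most $3\e N$ times satisfy both $|A_t|<LJ$ and $|A_t\cap B|\ge\e J$.}

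Take $m=m(\e/(4L),\e)$ and $w_t=u_t$, and again discard at most $\e N$ times. These do not depend on $B$. Let $t$ and $t'\ge t+m$ be two remaining times that satisfy both inequalities. Then
$$\nu(X_{i_t}^{t'},t')\le\e J/4+m\le\e J/2,\qquad\mbox{while}\quad|A_{t'}\cap B|\ge\e J.$$
So Lemma \ref{cover} applies with $\theta=\e J/2$, $r=m$ and $\eta=2qC\delta/\e$. Its bound is at most $2\e N$ if $\delta$ is small enough.

\medskip
For $c\le N$, let $W_c$ be the set of nonempty suffixes $w$ of $X_1^c$ with $\e J\le\nu(w,c)<LJ$.

\medskip\noindent
{\it Step 3. There is a constant $R$ such that $|W_c|\le R$ for all but $\delta N/2$ points $c$.}

Let $e_c$ be the least $i\in[1,c]$ with $\nu(X_i^c,c)\ge\e J$, or $c+1$ if there is none. This sequence is nondecreasing. The words of $W_c$ are the $X_i^c$ with $e_c\le i<e_c+|W_c|$.

Apply Lemma \ref{decay} to the shortest word of $W_c$, with $m=m(\e/(4L),\delta/4)$. When (\ref{dec}) holds, its right side is less than $\e J$. Hence $e_{c+m}-e_c\ge|W_c|$. Since $\sum_{c\le N}(e_{c+m}-e_c)\le2mN$, we may take $R=\lceil8m/\delta\rceil$.

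\medskip
Call $c$ {\it exceptional} if $|W_c|>R$. This event depends only on $X_1^c$. Put
$$\xi_c=1_{\{X_{c+1}=x\}}-G_c(x),\qquad\ell=\lceil\e J\rceil.$$
For each word $w$, list in increasing order the nonexceptional $c\le N$ with $w\in W_c$. Cut the list into consecutive {\it segments} of $\ell$ points, the last of which may be shorter. For a segment $\sigma$, let $S_\sigma=\sum_{c\in\sigma}\xi_c$. Call $w$ {\it noisy} if one of its segments has $|S_\sigma|>\e\ell/L$. Write $v_t=X_{i_t-1}^t$ for the context extended by one letter.

\medskip\noindent
{\it Step 4. There are only $o(N)$ times at which $u_t$ or $v_t$ is noisy.}

Each $c$ belongs to at most $R$ segments, counting the segments of different words separately. Therefore
$$\sum_\sigma S_\sigma^2\le RN+\sum_{c\le N}Z_c\,\xi_c,\qquad\mbox{where}\quad
Z_c=2\sum_{\sigma\ni c}\ \sum_{c'\in\sigma,\,c'<c}\xi_{c'}.$$
The variable $Z_c$ is $\F_c$-measurable, $|Z_c|\le2RJ$, and $E(\xi_c|\F_c)=0$. By (\ref{azuma}), the last sum over $c$ is at most $2RJN^{3/4}$. Since $J\to\infty$, the number of noisy words is at most
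$$\frac{L^2\,(RN+2RJN^{3/4})}{\e^4J^2}=o(N/J).$$
By Lemma \ref{basic}(b), each word equals $u_t$ or $v_t$ at most $2Q$ times. This completes Step 4.

\medskip\noindent
{\it Step 5. Conclusion.}

Let $G_c^K(x)=P(X_{c+1}=x|X_{c-K+1}^c)$. Choose $K\ge1$ so that
$$P(|G_0(x)-G_0^K(x)|>\e)<\delta/2.$$
Let $B$ consist of the points $c\le N$ that are exceptional or have $|G_c(x)-G_c^K(x)|>\e$. By Step 3 and the ergodic theorem, $|B|\le\delta N$. So all but $7\e N+o(N)$ times $t\in I_0$ have the following properties:
$$t\notin B,\quad|u_t|\ge K,\quad|A_t|<LJ,\quad|A_t\cap B|<\e J,\quad u_t\mbox{ and }v_t\mbox{ are not noisy.}$$

Fix such a $t$. Let $w$ be $u_t$ or $v_t$, and let $\Gamma\subset[1,t)$ be an interval. The ends of $w$ in $\Gamma$ lie in $A_t$. Remove those that are among the first $\ell$ ends of $w$, and those that are exceptional, of which there are fewer than $\e J$. The remaining ends are consecutive points in the list of $w$. They form at most $LJ/\ell$ complete segments and at most two pieces of segments. Thus
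\begin{equation}\label{noise}
\Big|\sum_{c\in\Gamma:\ w\ {\rm ends\ at}\ c}\xi_c\Big|\le\ell+\e J+\e J+2\ell\le6\e J.
\end{equation}

The estimate $f_t$ averages over the ends of $u_t$ in an interval. The estimate $\tilde f_t$ averages over the ends of $u_t$ in an interval, together with the ends of $v_t$ in an earlier, disjoint interval. In both cases the set of points used is a subset of $A_t$ with at least $J$ elements.

By (\ref{noise}), the average of $\xi_c$ over this set is at most $12\e$ in absolute value. Every point $c$ of the set has $G_c^K=G_t^K$. So $|G_c(x)-G_t(x)|\le2\e$ unless $c\in B$, and the points of $B$ make up a fraction less than $\e$ of the set. Both estimates are therefore within $15\e$ of $G_t(x)$.

The upper limit in (\ref{main}) is at most $22\e$, for $f_t$ and for $\tilde f_t$. Since $\e$ was arbitrary, (\ref{main}) is proved.

\section{Weak Consistency and Time Average Performance}

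{\sc Proof of Theorem 1 and Theorem 2 (A).} In the sliding frame of index $n$, stationarity gives
$$E|f_t(x)-G_t(x)|=E|g_n(x)-G_n(x)|\quad\mbox{for every }t\in I.$$
Since $|I|/N\to1/8$, it follows from (\ref{main}) and bounded convergence that $E|g_n(x)-G_n(x)|\to0$. Also $E|G_n(x)-P(X_{n+1}=x|X_1^n)|\to0$, by stationarity and martingale convergence. This proves the first part of (A).

In the growing frames $f_t=g_t$. So (\ref{main}) says that the averages of $|g_t(x)-G_t(x)|$ over dyadic blocks tend to zero almost surely. The averages over $[1,n]$ then do so too. To change the conditioning, put
$$\Delta_t^k=\sup_{j\ge k}|G_t(x)-P(X_{t+1}=x|X_{t-j+1}^t)|.$$
For $t\ge k$ we have $|G_t(x)-P(X_{t+1}=x|X_1^t)|\le\Delta_t^k$. The time averages of $\Delta_t^k$ converge almost surely to $E\Delta_0^k$, which tends to zero as $k\to\infty$. This proves (B). It also proves (C), since Section 4 did not use $J\to\infty$ for growing frames. The same arguments applied to $\tilde f_t$ prove Theorem 2 (A).

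It remains to show that the two conditions in Theorem 1 (A) are necessary.

Suppose first that $J_n$ equals a constant $J$ along a subsequence. Take independent bits with $P(X_1=1)=p$ irrational, and use sliding frames along the subsequence. By Lemma \ref{basic}(c) there are only $o(N)$ long times. By Step 1 of Section 5 with a small $\e$, and by stationarity, there is an $L$ such that $P(|O_n^{\kappa_n}|<LJ)\ge1/2$ for large $n$ in the subsequence. On this event $g_n(1)$ is a fraction with denominator less than $LJ$. It therefore stays a fixed distance away from $p$.

Suppose next that $J_n\ge an$ along a subsequence, where $a>0$. Choose $k$ with $2^{-k}<a$. Take the stationary binary Markov chain in which $X_{t+1}=X_{t-k}$ with conditional probability $0.9$ given the past. Its blocks of length $k+1$ are uniformly distributed. By the ergodic theorem, along the subsequence we eventually have $\kappa_n<k$, and $g_n(1)\to1/2$. The true conditional probability is $0.1$ or $0.9$. The proof is complete.

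\section{Ties Broken by Recency}

{\sc Proof of Theorem 2 (B).} As in Blanchard's example \cite{Bl}, a small set of misleading points will be approached more and more closely by later points. Here these points have to be the pasts of one stationary sequence.

We construct periodic binary sequences $y^{(j)}$ with periods $N_j$, each of which divides the next. Put $N_0=1$. At stage $j$, write $p=N_{j-1}$. Since $n/J_n\to\infty$, we can choose $n=n_j>N_{j-1}$ and an even multiple $M$ of $p$ such that, with $J=J_n$,
$$M\ge2^{j+3}p,\qquad10M^2J\le n\le11M^2J.$$
Put $N_j=12M^2J$. The ones of $y^{(j)}$ are called {\it marks}. They are the following points, repeated with period $N_j$.

\begin{itemize}
\item The {\it centers} $z_k=6Mk$, for $0\le k<2MJ$.
\item For $0\le k<MJ$, the point $z_k+\rho_k$, where $\rho_k=M-\lfloor k/J\rfloor$. We call these centers {\it early}.
\item For $MJ\le k<2MJ$, the point $z_k-d_k$, where $d_k=3M+\lfloor k/J\rfloor$. We call these centers {\it late}.
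\end{itemize}

The {\it gap} of a mark is its distance from the preceding mark. An early center has gap at least $5M$. A late center has gap $d_k\in[4M,5M)$. Every other mark has gap at most $2M$. There is no mark in the $M$ positions after a late center.

Let $x^{(j)}=y^{(1)}+\dots+y^{(j)}$ modulo $2$, with $x^{(0)}=0$. Consider a time $t=z_k+a$, where
$$MJ\le k<3MJ/2,\qquad0\le a<M.$$
Let $b$ be the remainder of $k$ modulo $J$. Apply the rule $\tilde g$ with threshold $J$ to the segment $[s,t]$ of $x^{(j)}$, where
\begin{equation}\label{window}
s\le z_0-5M,\qquad t-s<11M^2J.
\end{equation}
We claim that the rule gives weight $1-b/J$ to the wrong next letter.

Let $w$ be the suffix that starts at $z_k-d_k+1$. Its length is at least $4M$ and less than $6M$, and it covers exactly one mark. Any other occurrence of $w$ covers at most five marks. So the two occurrences contain corresponding stretches of length $p$ that are both free of marks. On these stretches $x^{(j)}=x^{(j-1)}$, and $x^{(j-1)}$ has period $p$. The shift between the two occurrences is therefore a period of $x^{(j-1)}$, and their marks must correspond.

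It follows that $w$ ends exactly at the points $z+a$, where $z$ is a mark with gap at least $d_k$ and there is no mark in $(z,z+a]$. Indeed, every such $z$ is a center, and all centers are congruent modulo $p$. These $z$ are the early centers with $\rho>a$ and the late centers with $d\ge d_k$.

The match extends one more letter to the left exactly when the gap equals $d_k$. By (\ref{window}), the data contain just $b<J$ earlier occurrences of this longer word, at the centers $z_{k-b},\dots,z_{k-1}$. Those in the previous period are too far back.

The late centers before $z_{k-b}$ in the current period have smaller gaps, and $\rho$ decreases along the early centers. So the latest $J$ of the remaining occurrences of $w$ are at the early centers with $\rho=a+1$. By (\ref{window}) they lie within the data. Each of them is followed by a mark, while $t+1$ is not marked. The rule uses $J-b$ of them, and the claim follows.

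Now let $(\omega_j)$ be uniformly distributed in the inverse limit of the groups ${\mathbb Z}/N_j{\mathbb Z}$, and put
$$X_t=\sum_jy^{(j)}_{t+\omega_j}\pmod2.$$
The marks of stage $j$ have density $1/(3M)\le2^{-j}/N_{j-1}$, so almost surely the sum has finitely many nonzero terms. The process is a factor of an odometer. It is therefore stationary and ergodic, with zero entropy. With probability at least $1-2^{-j}$, no mark of a stage later than $j$ affects $X_1^{N_j}$.

At least $M^2J/4=N_j/48$ of the times considered above have $b\le J/2$. Each of them satisfies $t<z_0+9M^2J$, so a data segment of length $n_j$ ending at $t$ satisfies (\ref{window}). The phase $\omega_j$ is uniform, and hence
$$P\big(\tilde g_{n_j}(X_{n_j+1})\le1/2\big)\ge1/48-2^{-j}.$$
Since the entropy is zero, the conditional probability given $X_1^n$ of the actual next letter tends to one in probability. This proves the first assertion.

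Finally let $J_n=1$. For large $j$, with probability at least $1/7$, some period of stage $j$ has its first center at a time in $(5M,2M^2]$. Then all $M^2/2$ times considered above in that period lie in $[1,11M^2]$, and (\ref{window}) holds with $s=1$. Unless a later stage interferes, the guess is wrong at each of these times. So, with probability at least $1/7-2^{-j}$, at least $1/22$ of the first $11M^2$ guesses are wrong. By Fatou's lemma this happens for infinitely many $j$ with probability at least $1/7$. The proof of Theorem 2 is complete.

\end{document}
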